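\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QED}{\rule{0.4em}{2ex}}
\newenvironment{pff}{{\emph{Proof:}}}{\ \QED\par\medskip}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\dirlim}{\varinjlim}
\newcommand{\rsha}{recursive subhomogeneous algebra}

\title[General position, cancellation, and stable rank]{Cancellation and
stable rank one for limits of recursive subhomogeneous algebras,
by general position}
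\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
We give a short proof, starting from the definitions, of the theorem of
Phillips on a unital direct limit $A$ of \rsha s with slow dimension growth:

(1) $U(A)/U_0(A) \cong K_1(A)$.

(2) Projections cancel if the dimension growth is strictly slow.

(3) Strict inequality on all traces implies subequivalence of projections.

(4) If $A$ is simple, then $K_0(A)$ is unperforated for the strict order.

(5) If $A$ is simple, then $\tsr(A) = 1$.

All five statements come from one general position argument, which perturbs
an element so as to make it pointwise injective on the kernel of another.
No stability theorems for vector bundles, selection theorems, or Cuntz
semigroups are used. The algebras need not be separable, and the maps of the
system need not be injective or unital.
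\end{abstract}

\maketitle

\section{Introduction}

Phillips \cite{Ph2} showed that the basic results on nonstable K-theory and
stable rank for direct limits of homogeneous C*-algebras remain valid when the
building blocks are \rsha s. The purpose of this paper is to give a short and
elementary proof of his main result, Theorem~0.1 of \cite{Ph2}.
We obtain it in the following form.
(The conditions on dimension growth are recalled in Section~1.)

\begin{thm}\label{Main}
Suppose that $A = \dirlim (A_i, \ph_{ij})$ is unital, where $(A_i, \ph_{ij})$
is a direct system of \rsha s with slow dimension growth.
\begin{itemize}
\item[(1)]
The natural homomorphism $U(A)/U_0(A) \to K_1(A)$ is bijective.
\item[(2)]
Suppose the system has strict slow dimension growth, or $A$ is simple.
If projections $e, f, r \in \Mi(A)$ satisfy $e \oplus r \sim f \oplus r$,
then $e \sim f$.
\item[(3)]
If projections $e, f \in \Mi(A)$ satisfy $\tau(e) < \tau(f)$ for every
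normalized trace $\tau$ on $A$, then $e \precsim f$.
\item[(4)]
Suppose $A$ is simple. If $\eta \in K_0(A)$ and $n\eta > 0$ for some
$n \geq 1$, then $\eta > 0$.
\item[(5)]
If $A$ is simple, then $\tsr(A) = 1$.
\end{itemize}
When $A$ is simple, all five conclusions also hold if the system is assumed
to have no dimension growth instead of slow dimension growth.
\end{thm}

Here $\Mi(A) = \bigcup_n M_n(A)$, and $\sim$ and $\precsim$ are
Murray-von Neumann equivalence and subequivalence.
For a unital C*-algebra $A$, the unitary and invertible groups are $U(A)$ and
$\GL(A)$, with identity components $U_0(A)$ and $\GL_0(A)$, and
$\tsr(A) = 1$ means that $\GL(A)$ is dense in $A$.
In \cite{Ph2}, parts~(3) and~(4) are stated for injective unital maps, and
part~(5) for systems with no dimension growth.
We also recover the nonunital stable rank theorem, Theorem~3.6 of \cite{Ph2}
(Corollary~\ref{Nonunital}). The applications to crossed products in
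\cite{Ph2} are not repeated here.

The original proof has two separate technical parts.
Parts~(1) through~(4) rest on Section~4 of \cite{Ph1}, which proves relative
versions of the stability theorems for vector bundles.
Part~(5), which extends the theorem of \cite{DNNP}, requires in addition an
approximate polar decomposition. This is built by a double induction, over the
base spaces and over the ranks of a discontinuous spectral projection, with a
unitary homotopy extended at each step.
For separable simple algebras there is a later proof, which first established
part~(5) under slow dimension growth.
Toms computed the Cuntz semigroup (\cite{Tm1}, \cite{Tm2}), Winter's theorem
\cite{Wn} then gives absorption of the Jiang-Su algebra, and R{\o}rdam's theorem
\cite{Rr2} gives stable rank one.
The last two steps can now be replaced by a theorem of Lin \cite{Ln}.
Direct proofs of stable rank one which need no bound on the dimension are given
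in \cite{EHT} and \cite{AL}, but only for diagonal connecting maps.

We use none of these results. Instead, we fix an element $b$ of a \rsha\ $R$
and consider those $y$ for which $Ry + Rb = R$.
This condition says that $y$ is pointwise injective on the kernel of $b$.
It is open, it is local, and it passes through the attaching maps.
So it can be achieved by small perturbations, and no extension problem ever has
to be solved. Applying this observation to paths, we find that if $b$ has
rank at least half the dimension at every point, then $\GL_0(R) + Rb$ is dense
in $R$ and contains all such $y$ (Proposition~\ref{Key}).
Taking $b$ to be a projection gives parts~(1) and~(2).
Part~(5) follows in a few lines on taking $b = (\ep - |a|)_+$, where $a$ is the
element to be approximated.

Several ingredients are classical.
Lemma~\ref{Generic} is the usual dimension count for singular matrices.
The openness of orbits in the proof of Proposition~\ref{Key} is modelled on
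Rieffel's argument for unimodular columns (Section~8 of \cite{Rf1});
for pairs with one entry fixed, in commutative Banach algebras, the idea is due
to Corach and Su\'{a}rez \cite{CS}.
Deducing connectedness from density in an algebra of paths goes back to
\cite{Rf1} and \cite{Ns}.
The passage from transitivity to cancellation and to the computation of $K_1$
follows \cite{Rf1} and \cite{Rf2}.
The use of an element which nearly annihilates $a$ is common to \cite{DNNP},
\cite{Rr1}, and \cite{Ph2}.
What appears to be new is Proposition~\ref{Key}, with no continuity assumption
on the rank of $b$, and the resulting proof of stable rank one.

We recall the building blocks, from Definitions~1.1 and~1.2 of \cite{Ph1}.

\begin{dfn}\label{RSH}
A {\emph{\rsha}} is an algebra $R = R^{(l)}$ obtained from
$R^{(0)} = C(X_0, M_{n(0)})$ by forming successive pullbacks
\[
R^{(k)} = \bigl\{ (a, f) \in R^{(k-1)} \oplus C(X_k, M_{n(k)}) \colon
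   \psi_k(a) = f|_{X_k^{(0)}} \bigr\}, \qquad 1 \leq k \leq l.
\]
The {\emph{base spaces}} $X_k$ are nonempty compact Hausdorff spaces, the
subsets $X_k^{(0)} \subset X_k$ are closed, and the maps
$\psi_k \colon R^{(k-1)} \to C(X_k^{(0)}, M_{n(k)})$ are unital homomorphisms.
We put $X_0^{(0)} = \varnothing$.
The {\emph{total space}} is $X = \coprod_k X_k$, and the
{\emph{dimension function}} is given by $d(x) = \dim(X_k)$ for $x \in X_k$.
\end{dfn}

We regard elements of $R$ as matrix valued functions on $X$.
Since $R$ is a unital subalgebra of $\bigoplus_k C(X_k, M_{n(k)})$, an element
is invertible exactly when all its values are.
It is immediate from the definition that $M_n(R)$ is a \rsha\ with base spaces
$X_k$, and that $C(Z, R)$, for compact Hausdorff $Z$, is one with base spaces
$Z \times X_k$.
We need two facts about the covering dimension of compact Hausdorff spaces:
it does not increase on passing to a closed subset, and
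$\dim(Z \times Y) \leq \dim(Z) + \dim(Y)$
(Propositions~3.1.5 and~3.2.6 of \cite{Pr}).
We also use the standard facts that projections, equivalences between them,
and homotopies of invertible elements in a direct limit can be approximated at
a finite stage.

Section~1 extracts the rank estimates we need from the dimension growth
conditions. Section~2 contains the general position argument.
Parts~(1) through~(4) of Theorem~\ref{Main} are proved in Section~3, and
part~(5) in Section~4.

\section{Dimension growth and corners}

In this section we reduce to unital maps by cutting down to corners, and
isolate the growth condition which the proofs use.
Let $(A_i, \ph_{ij})$ be a direct sequence of \rsha s with limit $A$.
From now on, when a direct system is under discussion, $X_j$ and $d_j$ are the
total space and dimension function of $A_j$.
For $a \in \Mi(A_i)$ we write $a_j = \ph_{ij}(a)$, and $a_{\infty}$ for the
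image of $a$ in $\Mi(A)$.

\begin{dfn}\label{SDG}
(Definition~1.1 and Corollary~1.9 of \cite{Ph2}.)
The system has {\emph{slow dimension growth}} if, given a projection
$e \in \Mi(A_i)$ and $N \in \N$, for all large $j$ we have
$\rank e_j(x) \geq N d_j(x)$ at every $x \in X_j$ with $e_j(x) \neq 0$.
It has {\emph{strict slow dimension growth}} if, whenever $e \neq 0$, this
inequality holds for large $j$ at every $x \in X_j$.
It has {\emph{no dimension growth}} if the functions $d_j$ are uniformly
bounded.
\end{dfn}

\begin{dfn}\label{Corner}
Let $p \in A_0$ be a projection with $p_{\infty} \neq 0$.
The associated {\emph{corner system}} consists of the algebras
$B_j = p_j A_j p_j$. Its maps are unital, and its limit is
$B = p_{\infty} A p_{\infty}$.
Put $m_j(x) = \rank p_j(x)$. We consider the following condition.
\begin{itemize}
\item[(G)]
For every $N \in \N$ and all large $j$, we have $m_j(x) \geq N d_j(x)$ at
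every $x \in X_j$ with $m_j(x) \neq 0$.
\end{itemize}
\end{dfn}

The letters $B$, $B_j$, and $m_j$ will always have these meanings.

\begin{lem}\label{Full}
Suppose $B$ is simple, and let $b \in B_i$ satisfy $b_{\infty} \neq 0$.
Then there is $M \in \N$ such that $M \rank b_j(x) \geq m_j(x)$ for all large
$j$ and all $x \in X_j$.
If also (G) holds, then for large $j$ we have $\rank b_j(x) \geq d_j(x)$
wherever $m_j(x) \neq 0$.
\end{lem}

\begin{pff}
Since $B$ is simple and unital, $1$ is a sum of some number $M$ of elements of
the form $s b_{\infty} t$.
By approximation, for all large $j$ there is a sum of $M$ elements $s b_j t$,
with $s, t \in B_j$, at distance less than $1$ from $p_j$.
This sum is invertible in $B_j$, so has rank $m_j(x)$ at $x$.
For the last statement, take $N = M$ in~(G).
\end{pff}

\begin{lem}\label{GetG}
Condition~(G) holds if the system $(A_i, \ph_{ij})$ has slow dimension growth.
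It also holds if the system has no dimension growth and $B$ is simple and
infinite dimensional.
\end{lem}

\begin{pff}
The first statement is Definition~\ref{SDG} with $e = p$.
For the second, let $n \in \N$.
Like any infinite dimensional C*-algebra, $B$ has a selfadjoint element with
infinite spectrum. Approximating it, we find a selfadjoint element of some $B_i$
whose image in $B$ has at least $n$ points in its spectrum.
Functional calculus gives $n$ mutually orthogonal positive elements of $B_i$
with nonzero images in $B$.
By Lemma~\ref{Full}, for large $j$ their images in $B_j$ are nonzero wherever
$m_j(x) \neq 0$. So $m_j(x) \geq n$ at these points.
Now take $n \geq N \sup_{j, x} d_j(x)$.
\end{pff}

The images of the identities of the $A_i$ form an approximate identity of
projections for $A$. If $A$ is unital, they are eventually equal to $1$.
Deleting finitely many terms and taking $p = 1_{A_0}$, we then get $B = A$.
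Theorem~\ref{Main} is clear for matrix algebras.
In all remaining cases, therefore, the algebra in that theorem is the limit of
a corner system satisfying~(G).

\section{General position in \rsha s}

This section concerns a single \rsha, with the notation of
Definition~\ref{RSH}.
We begin with the only lemma in which the definition of dimension is used.
Let $M_{r,s}$ be the space of linear maps $\C^s \to \C^r$.

\begin{lem}\label{Generic}
Let $r \geq s \geq 1$, and let $K$ be a compact Hausdorff space with
$\dim(K) \leq 2(r - s) + 1$.
Then the functions all of whose values are injective are dense in
$C(K, M_{r,s})$.
\end{lem}

\begin{pff}
Let $y \in C(K, M_{r,s})$.
Choose a finite open cover of $K$, on each member of which $y$ is nearly
constant, such that no point lies in more than $\dim(K) + 1$ members.
A subordinate partition of unity yields a function $z$, close to $y$, whose
range lies in a finite union $P$ of real affine subspaces of dimension at most
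$\dim(K)$.

In a noninjective matrix, some column is a linear combination of the others.
So the set $\Sigma \subset M_{r,s}$ of such matrices is a union of $s$
polynomial images of $\C^{(r+1)(s-1)}$.
The set of differences $\Sigma - P$ is thus a finite union of smooth images of
Euclidean spaces of real dimension at most
\[
2(r+1)(s-1) + 2(r-s) + 1 = 2rs - 1.
\]
It therefore has measure zero in $M_{r,s} \cong \R^{2rs}$.
For any small $c \notin \Sigma - P$, the function $z + c$ is close to $y$ and
avoids $\Sigma$.
\end{pff}

\begin{prp}\label{Dense}
Let $R$ be a \rsha, let $q \in R$ be a projection, and let $b \in R$.
Suppose that
\[
2 \bigl[ \rank q(x) - \dim \ker b(x) \bigr] + 1 \geq d(x)
\]
at every $x \in X$ at which $b(x)$ is not invertible.
Then the elements $y \in qR$ for which $y^* y + b^* b$ is invertible are dense
in $qR$.
\end{prp}

\begin{pff}
Call $y$ {\emph{good at $x$}} if $(y^* y + b^* b)(x)$ is invertible, that is,
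if $y(x)$ is injective on $\ker b(x)$.
For compact $K \subset X$, let $W(K)$ be the set of $y \in qR$ which are good
at every point of $K$. It is open in $qR$.

We claim that each $x_0 \in X_k \setminus X_k^{(0)}$ has a compact neighborhood
$K \subset X_k \setminus X_k^{(0)}$ for which $W(K)$ is dense.
This is clear if $b(x_0)$ is invertible.
Otherwise, put $r = \rank q(x_0)$ and $s = \dim \ker b(x_0)$.
Then $\dim(X_k) \leq 2(r - s) + 1$, so that $r \geq s \geq 1$.
For $x$ near $x_0$, the spectral projection of $b(x)^* b(x)$ for its $s$
smallest eigenvalues is defined and continuous, and its range contains
$\ker b(x)$.
Trivialize this projection and $q$ over a small compact neighborhood
$K \subset X_k \setminus X_k^{(0)}$ of $x_0$.
We get continuous families of isometries
\[
v(x) \colon \C^s \to \C^{n(k)}, \qquad w(x) \colon \C^r \to \C^{n(k)},
\qquad x \in K,
\]
such that the range of $v(x)$ contains $\ker b(x)$ and $w(x) w(x)^* = q(x)$.

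Restriction from $R$ to $C(K, M_{n(k)})$ is surjective.
Indeed, a function on $K$ can be extended over $X_k$ so as to vanish on
$X_k^{(0)}$, taken to be zero on the earlier base spaces, and extended over
the later ones in turn by the Tietze theorem.
It follows that the bounded linear map
\[
qR \to C(K, M_{r,s}), \qquad y \mapsto w^* (y|_K) v,
\]
is surjective, and hence open.
The inverse image of the dense set in Lemma~\ref{Generic} is therefore dense.
It is contained in $W(K)$, which proves the claim.

Now put $Y_k = X_0 \cup \cdots \cup X_k$ and $Y_{-1} = \varnothing$.
It is enough to show that every $y \in W(Y_{k-1})$ is in the closure of
$W(Y_k)$.
Such a $y$ is good on $X_k^{(0)}$: for $k \geq 1$, the image of
$y^* y + b^* b$ in $R^{(k-1)}$ is invertible, and $\psi_k$ is unital.
So the compact set of points of $Y_k$ at which $y$ is not good is covered by
the interiors of finitely many sets $K_1, \dots, K_m \subset X_k$ as in the
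claim. Let $K_0$ be the complement in $Y_k$ of these interiors.
Then $W(K_0)$ is an open neighborhood of $y$, and
$W(K_1) \cap \cdots \cap W(K_m)$ is dense, being a finite intersection of dense
open sets.
Thus $y$ is in the closure of $\bigcap_{i=0}^m W(K_i) = W(Y_k)$.
\end{pff}

Applied to paths, Proposition~\ref{Dense} produces invertible elements.

\begin{prp}\label{Key}
Let $R$ be a \rsha, let $q \in R$ be a projection, let $D = qRq$, and let
$b \in D$.
Suppose that $2 \rank b(x) \geq d(x)$ wherever $q(x) \neq 0$.
Then the set
\[
L = \{ y \in D \colon Dy + Db = D \}
\]
is dense in $D$ and is contained in $\GL_0(D) + Db$.
\end{prp}

\begin{pff}
The kernel of $(b + 1 - q)(x)$ has dimension $\rank q(x) - \rank b(x)$, and the
dimension function of $C([0,1], R)$ is at most $d + 1$.
So Proposition~\ref{Dense} applies in this algebra to the constant functions
$q$ and $b + 1 - q$.
It shows that any path in $D$ can be uniformly approximated by a path
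$(y_t)$ in $qR$ for which $y_t^* y_t + b^* b + 1 - q$ is invertible.
Compressing by $q$, we see that $(y_t q)^* (y_t q) + b^* b$ is invertible
in $D$, whence $y_t q \in L$.
Thus {\emph{every path in $D$ is a uniform limit of paths in $L$.}}
In particular, $L$ is dense.

The sets $O(y) = \GL_0(D) y + Db$ partition $D$, since they are the inverse
images of the orbits of $\GL_0(D)$ on the left module $D/Db$.
If $y \in L$, then $O(y)$ is a neighborhood of $y$.
To see this, write $h y + h' b = q$ with $h, h' \in D$.
For $z$ near $y$, the element $g = q + (z - y) h$ is in $\GL_0(D)$, and
\[
z = g y + (z - y) h' b.
\]

Now let $y \in L$. Since also $q \in L$, we can approximate the line segment
from $q$ to $y$ by a path $(z_t)$ in $L$ with $z_0 \in O(q)$ and
$z_1 \in O(y)$.
The function $t \mapsto O(z_t)$ is locally constant, hence constant.
So $y \in O(q) = \GL_0(D) + Db$.
\end{pff}

\section{Unitaries, cancellation, and comparison}

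We now prove parts~(1) through~(4) of Theorem~\ref{Main}, by taking $b$ to be
a projection in the results of Section~2.
If $e$ is a projection and $y = g + ce$, then $y(1 - e) = g(1 - e)$.
This is the form in which Proposition~\ref{Key} will be used.

\begin{thm}\label{K1}
If (G) holds, then $U(B)/U_0(B) \to K_1(B)$ is an isomorphism.
\end{thm}

\begin{pff}
We may use invertible elements in place of unitaries.
For large $j$, condition~(G) gives $2 m_j(x) \geq d_j(x) + 1$ wherever
$m_j(x) \neq 0$.
Fix such a $j$, let $n \geq 2$, and put $D = M_n(B_j)$, with identity written
as $1$.
Since $\GL/\GL_0$ and $K_1$ commute with unital direct limits, it suffices to
show that $u \mapsto u \oplus 1$ induces an isomorphism
$\GL(B_j)/\GL_0(B_j) \to \GL(D)/\GL_0(D)$.

Let $e = p_j \oplus 0 \in D$, so that $eDe = B_j$.
Proposition~\ref{Key} applies, with $b = e$, both to the corner $D$ of
$M_n(A_j)$ and to the corner $C(S^1, D)$ of $C(S^1, M_n(A_j))$.
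Let
\[
H = \{ w \in \GL(D) \colon w(1 - e) = 1 - e \}.
\]
This is a group of block triangular matrices.
The map $w \mapsto ewe$ is a continuous homomorphism from $H$ to $\GL(B_j)$,
and scaling the off diagonal block connects $w$ to $ewe \oplus 1$ within $H$.

For surjectivity, let $u \in \GL(D)$.
Proposition~\ref{Key} gives $g \in \GL_0(D)$ with $u(1 - e) = g(1 - e)$.
Then $u$ is homotopic to $g^{-1} u$, which is in $H$.

For injectivity, let $u \in \GL(B_j)$, and let $(u_t)$ be a path in $\GL(D)$
from $1$ to $u \oplus 1$.
Both $y_t = u_t (1 - e)$ and $h_t = (1 - e) u_t^{-1}$ are loops, and
$h_t y_t + e = 1$.
Proposition~\ref{Key} gives a loop $(g_t)$ in $\GL(D)$ with
$u_t (1 - e) = g_t (1 - e)$.
Then $w_t = g_t^{-1} u_t$ is a path in $H$, and $w_1 = w_0 (u \oplus 1)$.
So $t \mapsto e w_0^{-1} w_t e$ connects the identity to $u$ in $\GL(B_j)$.
\end{pff}

\begin{thm}\label{Cancel}
Projections in $\Mi(A)$ cancel if the system has strict slow dimension growth.
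Projections in $\Mi(B)$ cancel if $B$ is simple and (G) holds.
\end{thm}

\begin{pff}
It is enough to take projections $e, f, r$ over $A_i$ (over $B_i$ in the second
case) with $e \oplus r \sim f \oplus r$, and to show that $e_j \sim f_j$ for
some $j$.
If $e_j = 0$ for some $j$, then $f_j = 0$ by counting ranks.
So suppose $e_{\infty} \neq 0$.
Then for large $j$ we have $\rank e_j(x) \geq d_j(x)$ wherever
$(e_j \oplus r_j)(x) \neq 0$.
In the first case this holds by definition.
In the second, apply Lemma~\ref{Full} to a matrix entry of $e$ whose image in
$B$ is nonzero.

Fix such a $j$ and drop the subscripts.
Let $D$ be the corner of a matrix algebra over $A_j$ whose identity is
$e \oplus r$.
The equivalence $e \oplus r \sim f \oplus r$ provides $v \in D$ with
$v^* v = 1 - e$ and $1 - v v^* \sim f$.
By Proposition~\ref{Key}, with $b = e$, there is $g \in \GL(D)$ such that
$v = v(1 - e) = g(1 - e)$.
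Left multiplication by $g$ carries $(1 - e) D$ onto $vD = v v^* D$.
Hence, as right $D$-modules,
\[
eD \cong D / (1 - e) D \cong D / v v^* D \cong (1 - v v^*) D.
\]
Therefore $e \sim 1 - v v^* \sim f$.
\end{pff}

The next proof begins with a standard compactness argument for traces;
compare the proof of Theorem~2.3 of \cite{Ph2}.

\begin{thm}\label{Compare}
Suppose (G) holds.
If projections $e, f \in \Mi(B)$ satisfy $\tau(e) < \tau(f)$ for every
normalized trace $\tau$ on $B$, then $e \precsim f$.
\end{thm}

\begin{pff}
Up to equivalence, the two projections are images of projections in some
$M_n(B_i)$, which we again call $e$ and $f$.
We claim that there is $N \geq 1$ such that, for all large $j$ and all
$x \in X_j$,
\begin{equation}\label{Gap}
N \bigl[ \rank f_j(x) - \rank e_j(x) \bigr] \geq m_j(x).
\end{equation}
If not, choose $j(k) \to \infty$ and $x_k \in X_{j(k)}$ for which this fails
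with $N = k$.
Then $m_{j(k)}(x_k) \neq 0$, since otherwise both sides vanish.
Fix a free ultrafilter $\omega$ on $\N$, and for $a$ in any $B_l$ set
\[
\tau(a_{\infty}) = \lim_{k \to \omega}
  \frac{\Tr \bigl( a_{j(k)}(x_k) \bigr)}{m_{j(k)}(x_k)}.
\]
The right hand side has absolute value at most
$\lim_j \| a_j \| = \| a_{\infty} \|$.
So $\tau$ is well defined and extends to a normalized trace on $B$.
It satisfies $\tau(f_{\infty}) \leq \tau(e_{\infty})$, a contradiction.

By (\ref{Gap}) and~(G), for large $j$ we have
$\rank f_j(x) - \rank e_j(x) \geq d_j(x)$ wherever $e_j(x) \neq 0$.
Apply Proposition~\ref{Dense} in $M_n(A_j)$, with $q = f_j$ and $b = 1 - e_j$.
We get $y \in f_j M_n(A_j)$ such that $y^* y + 1 - e_j$ is invertible.
Then $e_j y^* y e_j$ is invertible in $e_j M_n(A_j) e_j$, and
$v = y (e_j y^* y e_j)^{-1/2}$ is an element of $M_n(B_j)$ with $v^* v = e_j$
and $v v^* \leq f_j$.
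\end{pff}

\begin{cor}\label{Unperf}
Suppose $B$ is simple and (G) holds.
If $\eta \in K_0(B)$ and $n \eta > 0$ for some $n \geq 1$, then $\eta > 0$.
\end{cor}

\begin{pff}
Write $\eta = [f] - [e]$ and $n \eta = [r]$, for projections $e, f, r$ with
$r \neq 0$.
Normalized traces on $B$ are faithful, so
$\tau(f) - \tau(e) = \tau(r)/n > 0$ for each of them.
Theorem~\ref{Compare} gives $\eta \geq 0$, and clearly $\eta \neq 0$.
\end{pff}

\section{Stable rank of simple direct limits}

It remains to prove part~(5) of Theorem~\ref{Main}.
Here we use the density statement of Proposition~\ref{Key}, for an element $b$
whose rank may jump.

\begin{thm}\label{TSR}
If $B$ is simple and (G) holds, then $\tsr(B) = 1$.
\end{thm}

\begin{pff}
Let $a \in B_i$. It suffices to approximate $a_{\infty}$ by invertible elements.
If $|a_{\infty}|$ is invertible, then so is $|a_j|$ for large $j$.
The values of $a_j$ being square matrices, $a_j$ is then invertible in $B_j$,
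and there is nothing to prove.

Otherwise, let $\ep > 0$.
Choose a continuous function $f \colon [0, \infty) \to [0, 1]$ which is $0$ on
$[0, \ep]$ and $1$ on $[2\ep, \infty)$, and define elements of $B_i$ by
\[
b = (\ep - |a|)_+ \qquad {\text{and}} \qquad h = f(|a|).
\]
Then $bh = 0$, $\| a - ah \| \leq 2 \ep$, and $b_{\infty} \neq 0$.
By Lemma~\ref{Full}, for large $j$ Proposition~\ref{Key} applies to
$b_j \in B_j$.
So there are $g \in \GL(B_j)$ and $c \in B_j$ with
$\| a_j - g - c b_j \| < \ep$.
Multiplying on the right by $h_j$ gives $\| a_j h_j - g h_j \| < \ep$, whence
$\| a_j - g h_j \| < 3 \ep$.
For small $\delta > 0$, the element $g (h_j + \delta p_j)$ is invertible in
$B_j$ and is within $3 \ep$ of $a_j$.
\end{pff}

By the last paragraph of Section~1, Theorem~\ref{Main} now follows from
Theorems~\ref{K1}, \ref{Cancel}, and~\ref{Compare}, Corollary~\ref{Unperf},
and Theorem~\ref{TSR}.
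Finally, the stable rank theorem does not require an identity.

\begin{cor}\label{Nonunital}
Let $A$ be a simple, not necessarily unital, direct limit of a system of
\rsha s with slow dimension growth or with no dimension growth.
Then $\tsr(A) = 1$.
\end{cor}

\begin{pff}
Let $e \in A$ be the image of the identity of some $A_i$, and suppose
$e \neq 0$.
By Lemma~\ref{GetG}, the simple algebra $eAe$ is either a matrix algebra or the
limit of a corner system satisfying~(G).
So its invertible elements are dense, by Theorem~\ref{TSR}.
The same is then true of the subalgebra $eAe + \C (1 - e)$ of the unitization
of $A$. These subalgebras have dense union.
\end{pff}

\begin{thebibliography}{99}

\bibitem{AL} M.~Alboiu and J.~Lutley,
{\emph{The stable rank of diagonal ASH algebras and crossed products by minimal
homeomorphisms}}, arXiv:2005.00148.

\bibitem{CS} G.~Corach and F.~D.\ Su\'{a}rez,
{\emph{Stable rank in holomorphic function algebras}},
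Illinois J.\ Math.\ {\textbf{29}} (1985), 627--639.

\bibitem{DNNP} M.~D\u{a}d\u{a}rlat, G.~Nagy, A.~N\'{e}methi, and C.~Pasnicu,
{\emph{Reduction of topological stable rank in inductive limits of
C*-algebras}}, Pacific J.\ Math.\ {\textbf{153}} (1992), 267--276.

\bibitem{EHT} G.~A.\ Elliott, T.~M.\ Ho, and A.~S.\ Toms,
{\emph{A class of simple C*-algebras with stable rank one}},
J.\ Funct.\ Anal.\ {\textbf{256}} (2009), 307--322.

\bibitem{Ln} H.~Lin,
{\emph{Strict comparison and stable rank one}}, arXiv:2301.09250.

\bibitem{Ns} V.~Nistor,
{\emph{Stable range for tensor products of extensions of $\mathcal{K}$ by
$C(X)$}}, J.\ Operator Theory {\textbf{16}} (1986), 387--396.

\bibitem{Pr} A.~R.\ Pears,
{\emph{Dimension Theory of General Spaces}},
Cambridge University Press, Cambridge, 1975.

\bibitem{Ph1} N.~C.\ Phillips,
{\emph{Recursive subhomogeneous algebras}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{359}} (2007), 4595--4623;
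arXiv:math/0101156.

\bibitem{Ph2} N.~C.\ Phillips,
{\emph{Cancellation and stable rank for direct limits of recursive
subhomogeneous algebras}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{359}} (2007), 4625--4652;
arXiv:math/0101157.

\bibitem{Rf1} M.~A.\ Rieffel,
{\emph{Dimension and stable rank in the K-theory of C*-algebras}},
Proc.\ London Math.\ Soc.\ (3) {\textbf{46}} (1983), 301--333.

\bibitem{Rf2} M.~A.\ Rieffel,
{\emph{The homotopy groups of the unitary groups of non-commutative tori}},
J.\ Operator Theory {\textbf{17}} (1987), 237--254.

\bibitem{Rr1} M.~R{\o}rdam,
{\emph{On the structure of simple C*-algebras tensored with a UHF-algebra}},
J.\ Funct.\ Anal.\ {\textbf{100}} (1991), 1--17.

\bibitem{Rr2} M.~R{\o}rdam,
{\emph{The stable and the real rank of $\mathcal{Z}$-absorbing C*-algebras}},
Internat.\ J.\ Math.\ {\textbf{15}} (2004), 1065--1084.

\bibitem{Tm1} A.~S.\ Toms,
{\emph{Comparison theory and smooth minimal C*-dynamics}},
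Comm.\ Math.\ Phys.\ {\textbf{289}} (2009), 401--433.

\bibitem{Tm2} A.~S.\ Toms,
{\emph{K-theoretic rigidity and slow dimension growth}},
Invent.\ Math.\ {\textbf{183}} (2011), 225--244.

\bibitem{Wn} W.~Winter,
{\emph{Nuclear dimension and $\mathcal{Z}$-stability of pure C*-algebras}},
Invent.\ Math.\ {\textbf{187}} (2012), 259--342.

\end{thebibliography}

\end{document}
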